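\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eproof}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Sharp conditions for Carleman estimates across an interface for complex second order elliptic operators}
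\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local Carleman estimate for elliptic operators whose complex coefficients jump across an interface, with no restriction on the size of the imaginary parts. For a flat interface and piecewise Lipschitz coefficients, the estimate holds if and only if the complementing condition is satisfied and the ratio of the slopes of the weight exceeds an explicit threshold. We also lower the regularity of the interface from $C^{1,1}$ to $C^{1,\mathrm{Dini}}$, and we show that the Dini condition cannot be replaced by any weaker modulus of continuity.
\end{abstract}

\section{Introduction}

Much of what is known about quantitative unique continuation for elliptic equations rests on Carleman estimates. For second order operators the classical theory covers Lipschitz leading coefficients \cite{ho}. In a composite medium, the coefficients are Lipschitz only on each side of an interface. For real, piecewise smooth coefficients, estimates across a smooth interface were proved by Le Rousseau and Robbiano \cite{lr} and by Le Rousseau and Lerner \cite{ll}. The latter paper also found the sharp condition on the weight. Di Cristo, Francini, Lin, Vessella and Wang \cite{dflvw} then treated real, piecewise Lipschitz coefficients and $C^{1,1}$ interfaces. Their estimate leads to size estimates \cite{flvw} and to propagation of smallness \cite{CW}.

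Alternating currents in conducting media give rise to complex coefficients. Bellassoued and Le Rousseau \cite{BL} proved Carleman estimates for general complex transmission problems with smooth data, under an algebraic condition that has to be checked in each case. The work closest to ours is that of Francini, Vessella and Wang \cite{FVW}. They allow piecewise Lipschitz coefficients and a $C^{1,1}$ interface. They assume that the coefficient matrices have the form $M^\pm+i\gamma N^\pm$, where $M^\pm$ and $N^\pm$ are real, symmetric and positive definite, and $\gamma$ is small. The same restrictions appear in the applications in \cite{FVW2}.

The aim of this paper is to determine which of these hypotheses are needed. First, we show that the estimate of \cite{FVW} holds for all strongly elliptic complex matrices, symmetric or not. More generally, for properly elliptic operators it holds exactly when the classical complementing condition holds and the weight satisfies the analogue of the condition in \cite{ll}. Second, we prove a Carleman estimate, and H\"older propagation of smallness, across $C^{1,\mathrm{Dini}}$ interfaces. To our knowledge this is new even for real coefficients and $C^{1,\alpha}$ interfaces with $\alpha<1$. Third, for every modulus of continuity $\omega$ that violates the Dini condition, we construct a $C^{1,\omega}$ curve across which there is no Carleman estimate with any Lipschitz weight whose derivative across the curve is bounded below. The coefficients in this example are piecewise constant and can be taken in the class of \cite{FVW}.

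The proof of the estimate has two steps. In a layer of width $R/\tau$ around the interface, where $\tau$ is the Carleman parameter, we use the Fourier transform to get a first order estimate with a constant that is polynomial in $R$. This step needs only the continuity of the coefficients on each side. Away from the interface we use H\"ormander's commutator method \cite[Chapter VIII]{ho}, with a weight whose convexity is adapted to the coefficients and to $\tau$, in the spirit of \cite{kt}. The two estimates use different slopes. Hence the error made in joining them carries a factor $e^{-cR}$ and can be absorbed. To flatten the interface we use a mollified graph, a device familiar from boundary unique continuation in Dini domains \cite{ae}. The counterexample combines Riesz products \cite{zy} with a pseudoanalytic extension of the kind studied by Dyn'kin \cite{dy}.

The counterexample concerns Carleman estimates and uses complex coefficients. We do not decide whether H\"older propagation of smallness itself can fail across a $C^1$ or Lipschitz interface.

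Section~\ref{pre} contains the notation and the statements. Section~\ref{const} treats piecewise constant coefficients. The Carleman estimates and the propagation of smallness are proved in Section~\ref{der}, and the optimality statements in Section~\ref{opt}.

\section{Notations and statement of the main theorems}\label{pre}

Let $n\ge2$, $x=(x',x_n)$ and $D=-i\nabla$. The product $\zeta\cdot\zeta'$ on $\C^n$ is bilinear, and $B_r$ is the ball of radius $r$ centered at $0$. Let $H_\pm$ be the characteristic function of $\R^n_\pm=\{\pm x_n>0\}$. Derivatives of $u=H_+u_++H_-u_-$ are taken separately on the two sides, and $[u]=u_+(x',0)-u_-(x',0)$. Given complex matrices $A_\pm(x)=(a^\pm_{jk}(x))$, we set $A=H_+A_++H_-A_-$ and
\[
\cL u=\sum_\pm H_\pm\dv(A_\pm\nabla u_\pm),\qquad h_0=[u],\qquad h_1=[A\nabla u\cdot e_n].
\]
We write $A(0)$ for the piecewise constant matrix equal to $A_\pm(0)$ in $\R^n_\pm$.

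Near $0$, we assume that $A_\pm$ is continuous in $\overline{\R^n_\pm}$, locally Lipschitz in $\R^n_\pm$, and
\begin{equation}\label{reg}
|\nabla A_\pm(x)|\le m(|x_n|),\qquad m_1(t):=\int_0^tm(s)\,ds<\infty,
\end{equation}
where $m:(0,\infty)\to[1,\infty)$ is nonincreasing. Lipschitz coefficients correspond to constant $m$. We also assume that $m\in C^2$ and
\begin{equation}\label{mreg}
t|m'(t)|+t^2|m''(t)|\le8m(t).
\end{equation}
This is no restriction, because $m$ can be replaced by its majorant $8\int_0^\infty m(s)\,st(s+t)^{-3}ds$, which has all these properties. Note that $t\le tm(t)\le m_1(t)$. If \eqref{reg} holds in $B_{2r}$, then joining $x$ to $0$ through the height $\pm r$ gives
\begin{equation}\label{osc}
|A(x)-A(0)|\le Cm_1(r),\qquad x\in B_r.
\end{equation}

Let $p_\pm(\zeta)=A_\pm(0)\zeta\cdot\zeta$. We assume \emph{proper ellipticity}: for each real $\xi'\ne0$,
\begin{equation}\label{PE}
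\sigma\mapsto p_\pm(\xi',\sigma)\ \text{ has two roots }\sigma^\pm_1,\ \sigma^\pm_2,\ \text{ with }\im\sigma_1^\pm>0>\im\sigma_2^\pm.
\end{equation}
The \emph{complementing condition} for the transmission problem \cite{sch} is
\begin{equation}\label{CC}
A_+(0)(\xi',\sigma_1^+)\cdot e_n\ne A_-(0)(\xi',\sigma_2^-)\cdot e_n\qquad\text{for all }\xi'\ne0.
\end{equation}
By Lemma~\ref{strong} below, \eqref{PE} and \eqref{CC} both follow from \emph{strong ellipticity}:
\begin{equation}\label{SE}
\re(A\zeta\cdot\bar\zeta)\ge\lambda_0|\zeta|^2,\qquad\zeta\in\C^n,\quad\text{for some }\lambda_0>0.
\end{equation}

For $\alpha_\pm,\beta>0$ we use the weight
\begin{equation}\label{weight}
\phi(x)=\alpha_\pm x_n+\beta\int_0^{|x_n|}m_1(t)\,dt-\frac{|x'|^2}2,\qquad\pm x_n\ge0,
\end{equation}
and the condition
\begin{equation}\label{slope}
\frac{\alpha_+}{\alpha_-}>\kappa:=\max_{|\xi'|=1}\frac{\im\sigma_1^+(\xi')}{\im\sigma_1^-(\xi')}.
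\end{equation}
A hat denotes the Fourier transform in $x'$. For $v$ on $\R^n_\pm$ and $h$ on $\R^{n-1}$ put
\[
E_k(v)=\sum_{j=0}^k\tau^{2(k-j)}|\nabla^jv|^2,\qquad|h|^2_{s,\tau}=\int(\tau^2+|\xi'|^2)^s|\hat h(\xi')|^2d\xi'.
\]
Functions inside $|\cdot|_{s,\tau}$ are restricted to $x_n=0$. The positive constants $c$ and $C$ may change from line to line.

\begin{theorem}\label{main}
Assume \eqref{PE}, \eqref{CC} and \eqref{slope}. There are $\beta_0,\eps_0,C>0$, depending only on $n$, $A_\pm(0)$ and $\alpha_\pm$, with the following property. Let $\beta\ge\beta_0$ and $\beta m_1(r)\le\eps_0$, and let \eqref{reg} hold in $B_{2r}$. If $u_\pm\in H^1(\R^n_\pm)$, $\supp u\subset B_r$ and $\cL u\in L^2$, then for all $\tau\ge1$
\begin{equation}\label{est1}
\begin{aligned}
&\sum_{k=0}^1\tau^{3-2k}\int e^{2\tau\phi}|\nabla^ku|^2+\tau^2\sum_\pm|e^{\tau\phi}u_\pm|^2_{1/2,\tau}\\
&\qquad\le C\Big(\int e^{2\tau\phi}|\cL u|^2+\tau^2|e^{\tau\phi}h_0|^2_{1/2,\tau}+\tau^2|e^{\tau\phi}h_1|^2_{-1/2,\tau}\Big).
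\end{aligned}
\end{equation}
If in addition $m$ is constant and $u_\pm\in H^2(\R^n_\pm)$, then for all $\tau\ge\beta m$
\begin{equation}\label{est2}
\begin{aligned}
&\sum_{k=0}^2\tau^{3-2k}\int e^{2\tau\phi}|\nabla^ku|^2+\sum_\pm\Big(|e^{\tau\phi}u_\pm|^2_{3/2,\tau}+|\nabla(e^{\tau\phi}u_\pm)|^2_{1/2,\tau}\Big)\\
&\qquad\le C\Big(\int e^{2\tau\phi}|\cL u|^2+|e^{\tau\phi}h_0|^2_{3/2,\tau}+|e^{\tau\phi}h_1|^2_{1/2,\tau}\Big).
\end{aligned}
\end{equation}
The constants are uniform when $(A_\pm(0),\alpha_\pm)$ ranges over a compact set on which \eqref{PE}, \eqref{CC} and \eqref{slope} hold.
\end{theorem}

\begin{remark}\rm
For constant $m$, the weight $\phi_\delta$ of \cite{FVW} is $\delta^{-1}\phi$, with $\beta m$ proportional to $\delta^{-1}$. For each fixed $\delta$, \eqref{est2} is then the estimate of \cite[Theorem 2.1]{FVW}, on a ball of radius proportional to $\delta$. Since $M+i\gamma N$ satisfies \eqref{SE} whenever $M$ and $N$ are real symmetric and $M>0$, neither the smallness of $\gamma$ nor the positivity of $N$ is needed. Theorem~\ref{main} also covers sign-changing coefficients. For instance, if $A_\pm(0)=k_\pm I$ with $k_\pm\in\C\setminus\{0\}$, the conditions are $k_++k_-\ne0$ and $\alpha_+>\alpha_-$.
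\end{remark}

\begin{theorem}\label{nec}
Let $m$ be constant, let $\alpha_\pm>0$, and assume \eqref{PE}. Suppose that, for some $\beta,r,C>0$, estimate \eqref{est2} holds for all large $\tau$ and all $u$ supported in $B_r$ with $u_\pm$ smooth. Then \eqref{CC} and \eqref{slope} hold.
\end{theorem}

We turn to curved interfaces. A \emph{modulus} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is a \emph{Dini modulus} if $\int_0^1\omega(t)\,dt/t<\infty$. We write $g\in C^{1,\omega}$ if $|\nabla g(x')-\nabla g(y')|\le C\omega(|x'-y'|)$. For such a $g$ with $g(0)=0$ and $\nabla g(0)=0$, let
\[
\Sigma=\{x_n=g(x')\},\qquad\Omega_\pm=\{\pm(x_n-g(x'))>0\},\qquad A=A_\pm\ \text{ in }\Omega_\pm.
\]

\begin{definition}\label{defw}
A Lipschitz function $\phi$ defined near $0$ is a \emph{Carleman weight} if $\partial_n\phi\ge c>0$ a.e.\ and there are $r,C,N>0$ such that
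\begin{equation}\label{weak}
\|e^{\tau\phi}u\|_{L^2}\le C\tau^N\|e^{\tau\phi}\dv(A\nabla u)\|_{L^2}
\end{equation}
for all large $\tau$ and all $u\in H^1(\R^n)$ with $\supp u\subset B_r$ and $\dv(A\nabla u)\in L^2(\R^n)$.
\end{definition}

\begin{theorem}\label{dini}
{\rm(i)} Let $\omega$ be a Dini modulus and $g\in C^{1,\omega}$. Let $A_\pm$ be Lipschitz and satisfy \eqref{PE} and \eqref{CC}. Then there is a Carleman weight $\phi$. Moreover, for some $r,C>0$ and all $\tau\ge1$,
\begin{equation}\label{est3}
\int e^{2\tau\phi}(\tau^3|u|^2+\tau|\nabla u|^2)\le C\Big(\int e^{2\tau\phi}|f|^2+\tau\int_\Sigma e^{2\tau\phi}|h|^2\Big)
\end{equation}
whenever $u\in H^1(\R^n)$, $\supp u\subset B_r$ and $\dv(A\nabla u)=f+h\,\delta_\Sigma$ with $f\in L^2(\R^n)$, $h\in L^2(\Sigma)$.

{\rm(ii)} Let $\omega$ be a modulus that is not Dini. Let $n=2$, $s>0$ and
\begin{equation}\label{example}
A_\pm=\begin{pmatrix}1&\pm is\\ \pm is&1\end{pmatrix}.
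\end{equation}
Then there is $g\in C^{1,\omega}$, with $g(0)=g'(0)=0$, for which no Carleman weight exists.
\end{theorem}

The matrices \eqref{example} satisfy \eqref{SE}. If we take $s=\gamma/2$ and multiply them by $1+i\gamma$, they satisfy all the hypotheses of \cite{FVW}, with $\gamma$ as small as we like. For $n\ge3$ see Remark~\ref{higher}.

\begin{corollary}\label{prop}
Let $\Omega\subset\R^n$ be a bounded domain, and let $\Sigma\subset\Omega$ be a relatively closed hypersurface that is locally a $C^{1,\omega}$ graph, with $\omega$ a Dini modulus. Let $A$ satisfy \eqref{SE} and be locally Lipschitz in $\Omega\setminus\Sigma$ and up to $\Sigma$ from each side. Let $W$ and $V$ be bounded. For each ball $B\subset\Omega$ and each compact $K\subset\Omega$ there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{holder}
\|u\|_{L^2(K)}\le C\|u\|_{L^2(B)}^\theta\|u\|_{L^2(\Omega)}^{1-\theta}
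\end{equation}
for every solution $u\in H^1(\Omega)$ of $\dv(A\nabla u)+W\cdot\nabla u+Vu=0$.
\end{corollary}

\section{Estimate for operators with constant coefficients}\label{const}

\subsection{Transmission conditions}

\begin{lemma}\label{strong}
If $A_\pm(0)$ satisfy \eqref{SE}, then \eqref{PE} and \eqref{CC} hold.
\end{lemma}

\pf. The matrices $(1-t)I+tA_\pm(0)$, $0\le t\le1$, are strongly elliptic. Hence the roots in \eqref{PE} never meet the real axis along this path, and for $t=0$ they are $\pm i|\xi'|$. This gives \eqref{PE}.

Suppose that \eqref{CC} fails at $\xi'$, and put
\begin{equation}\label{mode}
y(x_n)=H_+e^{i\sigma_1^+x_n}+H_-e^{i\sigma_2^-x_n},\qquad Y=(i\xi'y,y').
\end{equation}
Then $y$ and $A(0)Y\cdot e_n$ are continuous on $\R$ and decay exponentially, and
$(A(0)Y\cdot e_n)'+A(0)Y\cdot(i\xi',0)=0$. Multiplying by $\bar y$ and integrating, we get $\int_\R A(0)Y\cdot\bar Y=0$. This contradicts \eqref{SE}. \eproof

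\subsection{An estimate in a layer}

\begin{pr}\label{layer}
Assume \eqref{PE} and \eqref{CC}. Let $a_\pm>0$ with $a_+>\kappa a_-$, and let $\ell=a_\pm x_n$ in $\R^n_\pm$. Let $\tau>0$ and $R\ge1$. Suppose that $z_\pm\in H^1(\R^n_\pm)$ and $X_\pm\in L^2(\R^n_\pm;\C^n)$ vanish for $\tau|x_n|\ge R$, and that $\dv X_\pm\in L^2(\R^n_\pm)$. Then
\[
\int e^{2\tau\ell}E_1(z)\le CR^4\Big(\int e^{2\tau\ell}\big(|X-A(0)\nabla z|^2+\tau^{-2}|\dv X|^2\big)+\big|[z]\big|^2_{1/2,\tau}+\big|[X_n]\big|^2_{-1/2,\tau}\Big),
\]
where $C$ depends only on $n$, $A_\pm(0)$ and $a_\pm$, locally uniformly.
\end{pr}

\pf. Put $F=X-A(0)\nabla z$, $f=\dv X$ and $\lambda=(\tau^2+|\xi'|^2)^{1/2}$. On each side, with a prime denoting $\partial_n$,
\begin{equation}\label{ode}
\begin{aligned}
a_{nn}\hat z'&=\hat X_n-i\sum_{j<n}a_{nj}\xi_j\hat z-\hat F_n,\\
\hat X_n'&=\hat f-i\sum_{j<n}\xi_j\Big(a_{jn}\hat z'+i\sum_{k<n}a_{jk}\xi_k\hat z+\hat F_j\Big).
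\end{aligned}
\end{equation}
Since $a_{nn}\ne0$, the vector $U=e^{\tau\ell}(\lambda\hat z,\hat X_n)$ solves, for a.e.\ $\xi'$,
\[
U'=\lambda\cB_\pm U+G\quad\text{in }\R_\pm,\qquad|G|\le Ce^{\tau\ell}(\lambda|\hat F|+|\hat f|).
\]
The $2\times2$ matrices $\cB_\pm$ are continuous functions of $(\xi',\tau)/\lambda$ on the closed half sphere $\{\tau\ge0\}$. The eigenvalues of $\lambda\cB_\pm$ are $\tau a_\pm+i\sigma_j^\pm(\xi')$, where $\sigma_j^\pm(0)=0$. For $\xi'\ne0$ the eigenvectors are $(\lambda,\,iA_\pm(0)(\xi',\sigma_j^\pm)\cdot e_n)$.

We first estimate $U(0\pm)$. Fix a point of the closed half sphere. Let $V_\pm$ be the sum of the generalized eigenspaces of $\cB_\pm$ whose eigenvalues $b$ satisfy $\pm\re b\le0$. We claim that $V_+\cap V_-=\{0\}$. If $V_+\ne\{0\}$, then $\xi'\ne0$, $\tau a_+\le\im\sigma_1^+$, and $V_+$ is the eigenline of $\sigma_1^+$. As $a_+>\kappa a_-$, we get $\tau a_-<\im\sigma_1^-$, so $V_-$ is the eigenline of $\sigma_2^-$. These two lines are distinct by \eqref{CC}, which proves the claim.

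Let $\Pi_\pm$ be the spectral projection of $\cB_\pm$ with kernel $V_\pm$. Then
\[
|v|\le C(|\Pi_+v|+|\Pi_-v|)\quad(v\in\C^2),\qquad|e^{-t\cB_\pm}\Pi_\pm|\le Ce^{-c|t|}\quad(\pm t\ge0).
\]
Extend $\Pi_\pm$ to nearby points, and to nearby data, by Riesz integrals over fixed contours. Both bounds persist, so by compactness we may use uniform constants. Since
\[
\Pi_\pm U(0\pm)=\mp\int_{\R_\pm}e^{-\lambda t\cB_\pm}\Pi_\pm G(t)\,dt,
\]
we obtain, with norms in $L^2(dx_n)$,
\begin{equation}\label{trace}
|U(0+)|^2+|U(0-)|^2\le C\big(\lambda^{-1}\|G\|^2+|[U]|^2\big).
\end{equation}

Next let $b$ be an eigenvalue of $\lambda\cB_+$. Let $y'=by+g$ on $\R_+$, with $y=0$ for $x_n\ge R/\tau$. Then
\[
\|g\|^2=\|y'-i(\im b)y\|^2+(\re b)^2\|y\|^2+(\re b)|y(0)|^2,
\]
and Poincar\'e's inequality gives $\|y\|\le(R/\tau)\|y'-i(\im b)y\|$. Since $|\im\sigma_j^+|\ge c|\xi'|$, we have $\tau+|\re b|\ge c\lambda$. Therefore
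\[
\lambda^2\|y\|^2\le CR^2\big(\|g\|^2+\lambda|y(0)|^2\big).
\]
The same holds on $\R_-$. We bring $\cB_\pm$ to triangular form by a unitary change of basis and apply this inequality to the two components in turn. With \eqref{trace} we get
\[
\|U\|^2\le CR^4\big(\lambda^{-2}\|G\|^2+\lambda^{-1}|[U]|^2\big).
\]
It remains to estimate $\hat z'$ by the first equation in \eqref{ode} and to integrate in $\xi'$. \eproof

\section{Derivation of the Carleman estimate}\label{der}

In Sections~\ref{away} and \ref{glue} we write $t=\tau|x_n|$. The constants there depend only on $n$, $A_\pm(0)$ and $\alpha_\pm$, and they are locally uniform in these data.

\subsection{Carleman estimate away from the interface}\label{away}

Define $\mu=\mu(x_n)>0$ by
\[
\mu^2=\tau\beta m(|x_n|)+2\tau^2t^{-3}.
\]
The second term gives an estimate of elliptic strength where $t$ is bounded, although it comes from a bounded change of $\tau\phi$.

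\begin{pr}\label{interior}
Assume \eqref{PE}. There are $R_0,\beta_0\ge1$, $\eps_1\in(0,1)$ and $C$ with the following property. If $\beta\ge\beta_0$, $\beta m_1(r)\le\eps_1$, $\tau\ge1$ and \eqref{reg} holds in $B_{2r}$, then
\[
\int\mu^2\tau^{-2}e^{2\tau\phi}E_2(u)\le C\int e^{2\tau\phi}|\cL u|^2
\]
for all $u\in H^2(\R^n)$ supported in $B_r\cap\{t\ge R_0\}$.
\end{pr}

\pf. The two sides are treated in the same way, so we work in $\R^n_+$. Put
\[
\Phi=\tau\phi+t^{-1},\qquad v=e^\Phi u,\qquad I=\int\mu^2\tau^{-2}E_2(v),\qquad\varrho=\eps_1+R_0^{-1}+\beta_0^{-1}.
\]
Then $\partial_n^2\Phi=\mu^2$, and the other second derivatives of $\Phi$ are $O(\tau)$. On $B_r\cap\{t\ge R_0\}$, by \eqref{mreg}, \eqref{osc} and $\beta x_nm(x_n)\le\eps_1$,
\begin{equation}\label{small}
\begin{gathered}
|A-A(0)|+|\tau^{-1}\nabla\Phi-\alpha_+e_n|\le C\varrho,\qquad\tau\le\tau m\le\varrho\mu^2,\qquad\mu^2\le C\varrho\tau^2,\\
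|\partial_n^j\mu|\le C\varrho\tau^j\mu\quad(j=1,2).
\end{gathered}
\end{equation}
In particular $E_2(v)$ is comparable to $e^{2\tau\phi}E_2(u)$, so it suffices to estimate $I$.

Write $q(x,\xi)=A(x)(\xi+i\nabla\Phi)\cdot(\xi+i\nabla\Phi)=\sum_{|\ba|\le2}q_\ba(x)\xi^\ba$. Let $Q=\sum q_\ba D^\ba$ and $\bar Q=\sum\bar q_\ba D^\ba$. We have $|Qv+e^\Phi\cL u|\le C(\mu^2|v|+mE_1(v)^{1/2})$. Hence, by \eqref{small},
\begin{equation}\label{Q1}
\|Qv\|^2\le2\|e^\Phi\cL u\|^2+C\varrho I.
\end{equation}

For $|\ba|,|\bb|\le2$ we can write
\[
\xi^\ba\eta^\bb-\xi^\bb\eta^\ba=\sum_j(\xi_j-\eta_j)J_j^{\ba\bb}(\xi,\eta),
\]
where $J_j^{\ba\bb}$ is homogeneous of degree $|\ba|+|\bb|-1$ and has degree at most two in each of $\xi$ and $\eta$. To see this, change one factor at a time, alternating between $\xi$ and $\eta$ when $|\ba|=|\bb|=2$. Differentiation gives $J_j^{\ba\bb}(\xi,\xi)=\xi^\bb\partial_j\xi^\ba-\xi^\ba\partial_j\xi^\bb$.

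We associate with the monomial $\xi^\ba\eta^\bb$ the form $D^\ba v\overline{D^\bb v}$. Multiplication by $\xi_j-\eta_j$ then corresponds to applying $D_j$. With $c_{\ba\bb}=q_\ba\bar q_\bb$, one integration by parts gives
\begin{equation}\label{comm}
\begin{aligned}
\|Qv\|^2-\|\bar Qv\|^2&=\sum\int c_{\ba\bb}\big(D^\ba v\overline{D^\bb v}-D^\bb v\overline{D^\ba v}\big)\\
&=i\sum\int(\partial_jc_{\ba\bb})\,J_j^{\ba\bb}(v).
\end{aligned}
\end{equation}
This holds for smooth $v$, and for $v\in H^2$ by density.

Let $k=|\ba|+|\bb|$. Then $|J_j^{\ba\bb}(v)|\le C\tau^{k-5}E_2(v)$. The coefficient $c_{\ba\bb}$ is a polynomial in $A$, $\bar A$ and $\nabla\Phi$, homogeneous of degree $4-k$ in $\nabla\Phi$. So \eqref{small} yields
\[
\partial_jc_{\ba\bb}=\delta_{jn}\,\mu^2c^0_{\ba\bb}+O(\varrho\mu^2\tau^{3-k}),
\]
where $c^0_{\ba\bb}$ is the derivative of this polynomial with respect to $\partial_n\Phi$ at $A=A_+(0)$, $\nabla\Phi=\tau\alpha_+e_n$. Let $G=i\sum c^0_{\ba\bb}J_n^{\ba\bb}$, a form with constant coefficients. By \eqref{comm},
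\begin{equation}\label{Q2}
\re\int\mu^2G(v)\le\|Qv\|^2+C\varrho I.
\end{equation}

With $q^0(\xi)=p_+(\xi+i\tau\alpha_+e_n)$, the formula for $J_n^{\ba\bb}(\xi,\xi)$ gives
\[
G(\xi,\xi)=2|\partial_{\xi_n}q^0|^2-2\re\big(\overline{q^0}\,\partial^2_{\xi_n}q^0\big).
\]
This is positive at the real zeros of $q^0$. Indeed, there are no such zeros with $\xi'=0$, and for $\xi'\ne0$ the roots in \eqref{PE} are simple. Also $|q^0|\ge c|\xi|^2$ when $|\xi|/\tau$ is large. By homogeneity and compactness,
\[
G(\xi,\xi)+C\tau^{-2}|q^0(\xi)|^2\ge c\tau^{-2}(\tau^2+|\xi|^2)^2.
\]
We apply this inequality to $\mu v$ by Plancherel's theorem. By \eqref{small}, commuting $\mu$ with the derivatives and replacing $q^0(D)$ by $Q$ cost at most $C\varrho I$. Thus
\[
cI\le\re\int\mu^2G(v)+C\int\mu^2\tau^{-2}|Qv|^2+C\varrho I\le C\|e^\Phi\cL u\|^2+C\varrho I,
\]
where we used \eqref{Q1}, \eqref{Q2} and $\mu^2\le C\tau^2$. Taking $\varrho$ small completes the proof. \eproof

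\subsection{Proof of Theorem~\ref{main}}\label{glue}

Fix $R_0,\beta_0,\eps_1$ as in Proposition~\ref{interior}. Let $R_1=R_0+1$ and $\eps_0\le\eps_1$. Denote by $\cD$ the expression in parentheses on the right of \eqref{est1}, and set
\[
S(t_1,t_2)=\tau^2\int_{\{t_1<t<t_2\}}e^{2\tau\phi}E_1(u).
\]

\medskip\noindent{\bf Step 1.} For small $\eps_0$ the operator is elliptic in $B_r$, so $u\in H^2_{\rm loc}$ off the interface. We apply Proposition~\ref{interior} to $u$ times a cutoff in $t$ that vanishes for $t\le R_0$ and equals $1$ for $t\ge R_1$. Since $|\nabla A|\le m\le\tau$ for $t\ge1$, we get
\begin{equation}\label{out}
\int_{\{t>R_1\}}\mu^2\tau^{-2}e^{2\tau\phi}E_2(u)\le C\big(\cD+S(0,R_1)\big).
\end{equation}
As $\mu^2\ge\tau^2t^{-3}$, it follows that for every $R\ge R_1+1$,
\begin{equation}\label{poly}
S(0,R)\le CR^3\big(\cD+S(0,R_1)\big),
\end{equation}
with $C$ independent of $R$ and $\eps_0$.

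\medskip\noindent{\bf Step 2.} By \eqref{slope} we can fix $\eta>0$ such that $a_\pm=\alpha_\pm\mp\eta$ satisfy $a_+>\kappa a_-$. The function $\ell$ of Proposition~\ref{layer} is then $\alpha_\pm x_n-\eta|x_n|$. Let $\chi(t)$ be a cutoff equal to $1$ for $t\le R-1$ and to $0$ for $t\ge R$. Put
\[
w=e^{-\tau|x'|^2/2},\qquad z=\chi wu,\qquad X=\chi wA\nabla u.
\]
Then $[z]=e^{\tau\phi}h_0$, $[X_n]=e^{\tau\phi}h_1$, and
\begin{align*}
X-A(0)\nabla z&=\chi w(A-A(0))\nabla u-uA(0)\nabla(\chi w),\\
\dv X&=\chi w\cL u+\nabla(\chi w)\cdot A\nabla u.
\end{align*}
Since $r\le\eps_0$, \eqref{osc} shows that for $t<R$,
\[
\tau^2|X-A(0)\nabla z|^2+|\dv X|^2\le Cw^2\Big(|\cL u|^2+\big(\eps_0^2+\mathbf 1_{\{t>R-1\}}\big)\tau^2E_1(u)\Big).
\]
If $\eps_0R\le1$, then $e^{\tau\phi-\eta t-1}\le we^{\tau\ell}\le e^{\tau\phi-\eta t}$ on $B_r\cap\{t<R\}$. Hence Proposition~\ref{layer} and \eqref{poly} give
\begin{align*}
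S(0,R_1)&\le CR^4\Big(\cD+(\eps_0^2+e^{-2\eta R})S(0,R)\Big)\\
&\le CR^4\cD+CR^7(\eps_0^2+e^{-2\eta R})\big(\cD+S(0,R_1)\big).
\end{align*}
We choose first $R$ large and then $\eps_0$ small, so that $CR^7(\eps_0^2+e^{-2\eta R})\le1/2$. From now on $R$ is fixed, and we have
\begin{equation}\label{in}
S(0,R)\le C\cD.
\end{equation}
Since $\mu^2\ge\tau$, \eqref{out} and \eqref{in} bound the volume terms in \eqref{est1}. The other terms are bounded by the trace inequality $|z_\pm|^2_{1/2,\tau}\le C\int E_1(z)$. This proves \eqref{est1}.

\medskip\noindent{\bf Step 3.} Let $m$ be constant, $u_\pm\in H^2$ and $\tau\ge\beta m$. Denote by $\cD'$ the expression in parentheses on the right of \eqref{est2}. Then $\cD\le\cD'$. For $j<n$ we apply Proposition~\ref{layer} to $\partial_jz$ and to the field
\[
X^j=\partial_jX-(\dv X)e_j,
\]
which is divergence free on each side. The jumps are $\partial_j(e^{\tau\phi}h_0)$ and $\partial_j(e^{\tau\phi}h_1)$. From $X=A\nabla z-uA\nabla(\chi w)$ and $|\nabla A|\le\tau$ we get
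\[
|X^j-A(0)\nabla\partial_jz|^2\le C\eps_0^2|\nabla\partial_jz|^2+Cw^2\big(|\cL u|^2+\tau^2E_1(u)\big)\mathbf 1_{\{t<R\}}.
\]
After decreasing $\eps_0$, the first term is absorbed. By \eqref{in} we obtain $\int E_1(\partial_jz)\le C\cD'$. Since $|a_{nn}|\ge c$, the derivative $\partial_n^2z$ is controlled by $\dv X$ and the terms already estimated. Thus $\int E_2(z)\le C\cD'$.

Together with \eqref{out}, this bounds the volume terms in \eqref{est2}. On $x_n=0$ we have $\nabla(e^{\tau\phi}u_\pm)=\nabla z_\pm+\tau\alpha_\pm z_\pm e_n$. So the remaining terms are bounded by the trace inequality $|z_\pm|^2_{3/2,\tau}+|\nabla z_\pm|^2_{1/2,\tau}\le C\int E_2(z)$. \eproof

\subsection{Dini interfaces and propagation of smallness}

\noindent{\bf Proof of Theorem~\ref{dini}(i)}. Let $\rho\in C_0^\infty(\R^{n-1})$ be even, with integral $1$. Put
\[
G(y)=\int g(y'-|y_n|\zeta)\rho(\zeta)\,d\zeta,\qquad\Psi(y)=(y',y_n+G(y)).
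\]
The first derivatives of $G$ are convolutions of $\nabla g$ with smooth kernels at scale $|y_n|$. Hence
\[
|\nabla G(y)-(\nabla g(y'),0)|\le C\omega(|y_n|),\qquad|\nabla^2G(y)|\le C\omega(|y_n|)/|y_n|.
\]
So $\Psi$ is a $C^1$ diffeomorphism near $0$, with $\Psi'(0)=I$, and it maps $\{y_n=0\}$ onto $\Sigma$. In the variable $y$ the coefficient matrix is
\[
\tilde A=(\det\Psi')\,(\Psi')^{-1}(A\circ\Psi)(\Psi')^{-T}.
\]
We have $\tilde A_\pm(0)=A_\pm(0)$ and $|\nabla\tilde A|\le C(1+\omega(|y_n|)/|y_n|)$. This bound is nonincreasing in $|y_n|$ by concavity, and integrable by the Dini condition. Thus Theorem~\ref{main} applies to $\tilde A$, for any $\alpha_\pm$ satisfying \eqref{slope}. Since $\tau^2|\cdot|^2_{-1/2,\tau}\le C\tau\|\cdot\|^2_{L^2}$, estimate \eqref{est1} becomes \eqref{est3}, with the weight \eqref{weight} composed with $\Psi^{-1}$. The gradient of this weight tends to $\alpha_\pm e_n$ at $0$, so it is a Carleman weight. \eproof

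\noindent{\bf Proof of Corollary~\ref{prop}}. We begin with a local statement. Choose coordinates at a point of $\Sigma$ as in Theorem~\ref{dini}; either side may be taken as $\Omega_+$. Let $\phi$ be the weight just constructed. For small $r$ we have $\phi(0)=0$ and $\phi<0$ on $\overline{\Omega_-}\cap B_r\setminus\{0\}$.

Let $\chi\in C_0^\infty(B_r)$ equal $1$ near $0$. For some $\delta>0$, the set $\supp\nabla\chi\cap\{\phi\ge-2\delta\}$ has a neighborhood $U_1\Subset\Omega_+\cap B_r$. We apply \eqref{est3} to $\chi u$. Here $h$ is $u$ times the jump of the conormal derivative of $\chi$, so it is supported where $\phi<-2\delta$. For large $\tau$ the terms with $W$ and $V$ are absorbed. By the Caccioppoli and trace inequalities,
\[
\|u\|_{L^2(U_0)}\le C\big(e^{C\tau}\|u\|_{L^2(U_1)}+e^{-\delta\tau}\|u\|_{L^2(\Omega)}\big),
\]
where $U_0$ is a neighborhood of $0$ on which $\chi=1$ and $\phi>-\delta$. Optimizing in $\tau$ gives
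\[
\|u\|_{L^2(U_0)}\le C\|u\|_{L^2(U_1)}^\theta\|u\|_{L^2(\Omega)}^{1-\theta}.
\]
The same argument applies with a sphere in $\Omega\setminus\Sigma$ in place of $\Sigma$.

Let $\mathcal O$ be the set of points having a neighborhood $K$ for which an estimate \eqref{holder} holds. It is open and contains $B$. By the local statement, a point of $\Sigma$, or of such a sphere, belongs to $\mathcal O$ as soon as one side of the surface near that point lies in $\mathcal O$. Using balls in $\mathcal O$ that touch $\partial\mathcal O$, we see that $\mathcal O$ contains every component of $\Omega\setminus\Sigma$ that it meets. It follows that $\mathcal O$ is also closed in $\Omega$. Hence $\mathcal O=\Omega$, and \eqref{holder} follows by compactness. \eproof

\section{Optimality of the assumptions}\label{opt}

\subsection{The conditions on the coefficients and the weight}

For real coefficients, the necessity of $\alpha_+\ge\kappa\alpha_-$ was shown in \cite{ll} by means of quasimodes. The following argument is of the same kind. The trace terms in \eqref{est2} force the inequality to be strict.

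\medskip\noindent{\bf Proof of Theorem~\ref{nec}}. Let $U$ be continuous, compactly supported, and smooth up to $x_n=0$ on each side. Apply \eqref{est2} to $U(\tau x)$, divide by $\tau^{4-n}$, and let $\tau\to\infty$. Since $\tau\phi(x/\tau)\to\alpha_\pm x_n$, we get
\begin{equation}\label{limit}
\|U(\cdot,0)\|^2_{L^2}\le C\Big(\sum_\pm\int_{\R^n_\pm}e^{2\alpha_\pm x_n}|p_\pm(D)U_\pm|^2+\big\|[A(0)\nabla U\cdot e_n]\big\|^2_{H^{1/2}}\Big).
\end{equation}

Suppose that \eqref{CC} or \eqref{slope} fails. We claim that the constant coefficient problem, with zero jumps, has a solution $e^{ix'\cdot\xi'}y(x_n)$ such that $y(0)=1$ and $e^{\alpha_\pm x_n}(|y|+|y'|)$ is bounded on $\R_\pm$.

If \eqref{CC} fails at $\xi'$, scale $\xi'$ so that $\im\sigma_1^+=\alpha_+$ and take $y$ from \eqref{mode}. If \eqref{slope} fails, take $\xi'$ in a direction where $\kappa$ is attained, again with $\im\sigma_1^+=\alpha_+$. Then $\im\sigma_1^-\le\alpha_-$. Let $y=e^{i\sigma_1^+x_n}$ for $x_n>0$, and continue $y$ to $x_n<0$ by the transmission conditions. There it is a combination of $e^{i\sigma_1^-x_n}$ and $e^{i\sigma_2^-x_n}$, and both are bounded after multiplication by $e^{\alpha_-x_n}$. This proves the claim.

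Now take $U=\chi(x/L)e^{ix'\cdot\xi'}y(x_n)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. As $L\to\infty$, the left side of \eqref{limit} is at least $cL^{n-1}$, while the right side is $O(L^{n-2})$. This is a contradiction. \eproof

\subsection{The Dini condition}

Here $n=2$, points are written $z=x+iy$, and $A$ is given by \eqref{example}. We put
\[
\square=\partial_x^2-\partial_y^2,\qquad c_s=\sqrt{1+s^2},\qquad d(z)=\operatorname{dist}(z,\Sigma),
\]
and we denote arc length by $\mathcal H^1$. In the next two lemmas, $g\in C^1(\R)$, $|g'|\le1$ and $g(0)=g'(0)=0$.

The plan is as follows. A Carleman weight must be a subsolution of two different real operators. This forces the integrals over $\Sigma$ of a class of positive harmonic functions to be bounded. We then construct a curve on which these integrals are unbounded.

\begin{lemma}\label{sub}
Let $\phi$ be a Carleman weight. In some disc $B$ centered at $0$, the distributions $\mu=\Delta\phi$ and $\nu=\square\phi$ are finite measures, and
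\[
\mu\ge0,\qquad|\nu|\le(c_s/s)\,\mu\ \text{ in }B\setminus\Sigma,\qquad\mu\ge c\,\mathcal H^1\ \text{ on }B\cap\Sigma.
\]
\end{lemma}

\pf. Let $\varsigma=\pm s$ in $\Omega_\pm$ and $J=\operatorname{diag}(1,-1)$. Fix $k\in\{1,-1\}$ and put $b=c_s+k\varsigma$, so that $1/b=c_s-k\varsigma$. Consider the real operator
\[
\mathcal M=\dv\big(\operatorname{diag}(b,1/b)\nabla\,\cdot\,\big)=c_s\Delta+k\dv(\varsigma J\nabla\,\cdot\,).
\]
Let $U$ be a real solution of $\mathcal MU=0$ in a disc $\mathbb D\Subset B_r$, continuous on $\overline{\mathbb D}$. Define $V$ by $V_x=-U_y/b$ and $V_y=bU_x$. Then $\mathcal MV=0$, so $V$ is continuous in $\mathbb D$. The function $u=e^{\tau(U-ikV)}$ satisfies $u_y=-ikbu_x$, and therefore
\[
A\nabla u=ikc_s(u_y,-u_x).
\]
Thus $\dv(A\nabla u)=0$ in $\mathbb D$, and $|u|=e^{\tau U}$.

We claim that $\phi+U$ attains its maximum on $\partial\mathbb D$. Otherwise we may assume that the maximum is $0$, that it is attained at $z_0\in\mathbb D$, and that $\phi+U\le-4\delta<0$ near $\partial\mathbb D$. Choose $\chi\in C_0^\infty(\mathbb D)$ equal to $1$ wherever $\phi+U>-4\delta$. Cover $\supp\nabla\chi$ by finitely many discs $\mathbb D_j\Subset\mathbb D$ with
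\[
\sup_{\mathbb D_j}\phi+\sup_{\mathbb D_j}U\le-3\delta,
\]
and let $\vartheta_j\in C_0^\infty(\mathbb D_j)$ have sum $1$ near $\supp\nabla\chi$.

The distribution $\mathcal T=\dv(A\nabla(\chi u))$ need not lie in $L^2$, so we modify $\chi u$. If $w\in H^1(\mathbb D_j)$ solves $\dv(A\nabla w)=0$, Caccioppoli's inequality for $u$ and $w$ gives
\[
|\langle\mathcal T,\vartheta_jw\rangle|\le C\|u\|_{L^2(\mathbb D_j)}\|w\|_{L^2(\mathbb D_j)}.
\]
By the Hahn--Banach theorem there is $f_j\in L^2(\mathbb D_j)$, with $\|f_j\|\le C\|u\|_{L^2(\mathbb D_j)}$, such that $\langle\mathcal T,\vartheta_jw\rangle=\int f_jw$ for all these $w$. Let $\tilde u\in H^1_0(\mathbb D)$ solve $\dv(A\nabla\tilde u)=f:=\sum f_j$. Given $\psi\in L^2(\mathbb D)$ vanishing on $\bigcup\mathbb D_j$, let $w\in H_0^1(\mathbb D)$ solve $\dv(A\nabla w)=\psi$. Since $A$ is symmetric,
\[
\int\psi\tilde u=\int fw=\langle\mathcal T,w\rangle=\int\psi\chi u.
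\]
Hence $\tilde u=\chi u$ outside $\bigcup\mathbb D_j$. In particular $\tilde u$ has compact support in $\mathbb D$ and equals $u$ near $z_0$. So $\|e^{\tau\phi}\tilde u\|\ge ce^{-\delta\tau}$, while $\|e^{\tau\phi}f\|\le Ce^{-3\delta\tau}$. This contradicts \eqref{weak} and proves the claim.

By the claim, in every disc $\phi$ lies below the solution of $\mathcal MU=0$ with the same boundary values. By the strong maximum principle, the same comparison holds in every relatively compact open set. A continuous $H^1$ function with this property is a weak subsolution \cite[Chapter 7]{hkm}. Thus $\mathcal M\phi\ge0$ for both values of $k$. This means that $\mu\ge0$ and
\begin{equation}\label{both}
|\dv(\varsigma J\nabla\phi)|\le c_s\mu.
\end{equation}
Off $\Sigma$ this is the stated bound for $\nu$.

Let $\vartheta\in C_0^\infty(\R)$ be even, equal to $1$ near $0$, and nonincreasing on $\R_+$. Put $\vartheta_\delta=\vartheta((y-g(x))/\delta)$. Split a test function as $\psi=(1-\vartheta_\delta)\psi+\vartheta_\delta\psi$ and let $\delta\to0$. Since $\nabla\phi$ is bounded and $\int_B|\nabla\vartheta_\delta|\le C$, we get $|\langle\nu,\psi\rangle|\le C\sup|\psi|$. So $\nu$ is a finite measure in a small disc $B$.

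Finally, $g'(0)=0$, so after shrinking $B$ we have $\phi_y+g'\phi_x\ge c>0$ in $B$. For $0\le\psi\in C_0^\infty(B)$, \eqref{both} gives
\begin{align*}
c_s\int\psi\vartheta_\delta\,d\mu&\ge\int\varsigma J\nabla\phi\cdot\nabla(\psi\vartheta_\delta)\\
&=\frac s\delta\int\psi\,\Big|\vartheta'\Big(\frac{y-g}\delta\Big)\Big|\,(\phi_y+g'\phi_x)+o(1).
\end{align*}
Letting $\delta\to0$, we obtain $c_s\int_\Sigma\psi\,d\mu\ge2sc\int\psi(x,g(x))\,dx$. \eproof

\begin{lemma}\label{test}
There is $\eps_*>0$, depending only on $s$, with the following property. Suppose that a Carleman weight exists, and fix $z_*\in\Omega_+$. Then there are a disc $B'$ centered at $0$ and a constant $C$ such that
\[
\int_{\Sigma\cap B'}\re f\,d\mathcal H^1\le C|f(z_*)|
\]
for every Lipschitz holomorphic function $f$ in $\Omega_+$ with $\re f>0$ and $d\,|f'|\le\eps_*\re f$.
\end{lemma}

\pf. Assume $|f(z_*)|=1$. Integrating $|f'/f|\le\eps_*/d$, we get $|f|\le Cd^{-1/2}$ on bounded subsets of $\Omega_+$, provided $\eps_*$ is small. Let $T''=f$ with $T(z_*)=T'(z_*)=0$. Then $|T|+|T'|\le C$ on bounded subsets. By the Cauchy and Harnack inequalities, $d^2|f''|\le C\eps_*\re f$.

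Let $\rho$ be a multiple of the regularized distance in $\Omega_-$ \cite[Chapter VI]{st}. It is smooth and satisfies, with absolute constants,
\[
2(g(x)-y)\le\rho\le C(g(x)-y),\qquad|\nabla^j\rho|\le C\rho^{1-j}\quad(j=1,2).
\]
For $z\in\Omega_-$, the point $z^*=z+i\rho$ lies in $\Omega_+$, and $d(z^*)$ is comparable to $\rho$. Define $Y=\re T$ in $\overline{\Omega_+}$, and $Y(z)=\re P(z,\rho(z))$ in $\Omega_-$, where
\[
P(z,\rho)=T(z+i\rho)-i\rho T'(z+i\rho)-\tfrac12\rho^2T''(z+i\rho).
\]
Since $\partial_\rho P=-\frac i2\rho^2f'(z+i\rho)$, the chain rule gives
\[
|\nabla^2Y(z)-(\nabla^2\re T)(z^*)|\le C\big(\rho|f'(z^*)|+\rho^2|f''(z^*)|\big)\le C\eps_*\re f(z^*),
\]
again with absolute constants. Because $f$ is Lipschitz, the middle expression tends to $0$ at $\Sigma$. Hence $Y\in C^2$. Also $|Y|+|\nabla Y|\le C$ in $B$, uniformly in $f$.

Now $\square\re T=2\re f$ and $\Delta\re T=0$. So, if $\eps_*$ is small in terms of $s$,
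\[
\square Y\ge(c_s/s)|\Delta Y|\ \text{ everywhere},\qquad\square Y=2\re f\ \text{ and }\ \Delta Y=0\ \text{ on }\Sigma.
\]
Let $0\le\chi\in C_0^\infty(B)$ equal $1$ on a disc $B'$ centered at $0$. Since $\square\mu=\Delta\nu$, we have $\int\square(\chi Y)\,d\mu=\int\Delta(\chi Y)\,d\nu$. The terms containing derivatives of $\chi$ are bounded uniformly in $f$. By Lemma~\ref{sub},
\[
2c\int_{\Sigma\cap B'}\re f\,d\mathcal H^1\le\int\chi\,\square Y\,d\mu-\int\chi\,\Delta Y\,d\nu\le C.
\]
\eproof

For small $\eps>0$ consider the Riesz products
\[
\zeta_0=1,\qquad\zeta_N(t)=\prod_{k=1}^N(1+\eps\cos4^kt).
\]
They have mean $1$ and nonnegative Fourier coefficients $\hat\zeta_N(j)\le1$. Put
\[
F_N(w)=1+2\sum_{j>0}\hat\zeta_N(j)e^{ijw},\qquad\im w\ge0.
\]
Then $\re F_N$ is the Poisson integral of $\zeta_N$, and $F_N(0)$ is real. The $F_N$ are uniformly bounded on compact subsets of $\{\im w>0\}$. Also $|F_N'|\le\frac43\,4^N(1+\eps)^N\le8^N$ for $N\ge1$.

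\begin{lemma}\label{riesz}
For small $\eps$, and with an absolute constant $C$,
\[
\im w\,|F_N'(w)|\le C\eps\re F_N(w),\qquad\frac1{2\pi}\int_0^{2\pi}\zeta_N\log\zeta_K\,dt\ge\frac{\eps^2K}8\quad(K\le N).
\]
\end{lemma}

\pf. We have $|\log\zeta_k(t)-\log\zeta_k(t')|\le C\eps\sum_{j\le k}\min(1,4^j|t-t'|)$. For small $\eps$ this gives
\begin{equation}\label{slow}
\zeta_k(t')\le2(1+4^k|t-t'|)\,\zeta_k(t).
\end{equation}
The function $\zeta_k-\zeta_{k-1}=\eps\zeta_{k-1}\cos4^kt$ has its spectrum in $\frac23\,4^k\le|j|\le\frac43\,4^k$. Let $w=t+ih$, and let $\vartheta\in C_0^\infty(\frac12,2)$ equal $1$ on $[\frac23,\frac43]$. Then $(F_k-F_{k-1})'(w)$ is obtained from $\zeta_k-\zeta_{k-1}$ by the Fourier multiplier $2i\xi e^{-h\xi}\vartheta(4^{-k}\xi)$. The kernel of this multiplier is $O\big(4^{2k}(1+4^kh)^{-2}(1+4^k|t|)^{-3}\big)$.

Let $k_0$ be the largest $k\in\{1,\dots,N\}$ with $4^kh\le1$, or $k_0=0$ if there is none. By \eqref{slow},
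\[
h|F_N'(w)|\le C\eps\sum_{k=1}^N\frac{4^kh}{(1+4^kh)^2}\,\zeta_{k-1}(t)\le C\eps\sum_{k=1}^N4^{-|k-k_0|}2^{|k-k_0|}\zeta_{k_0}(t)\le C\eps\zeta_{k_0}(t).
\]
On the interval $|t'-t|\le2\pi h$ we have $\zeta_{k_0}(t')\ge c\zeta_{k_0}(t)$. The quotient $\zeta_N/\zeta_{k_0}$ has average at least $1/2$ on this interval, since it is either identically $1$ or has mean $1$ and period at most $2\pi h$. The Poisson formula therefore gives $\re F_N(w)\ge c\zeta_{k_0}(t)$. This proves the first inequality.

For $1\le k\le N$ we have $\hat\zeta_N(4^k)=\eps/2$ and $\hat\zeta_N(2\cdot4^k)=0$. Since $\log(1+\eps a)\ge\eps a-\frac12\eps^2a^2-\eps^3$ for $|a|\le1$, the mean of $\zeta_N\log(1+\eps\cos4^kt)$ is at least $\eps^2/4-\eps^3\ge\eps^2/8$. Summing over $k\le K$ gives the second inequality. \eproof

\noindent{\bf Proof of Theorem~\ref{dini}(ii)}. Fix $\eps$ such that Lemma~\ref{riesz} holds and its constant satisfies $2C\eps\le\eps_*$. For $K\ge1$ put
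\[
t_K=64^{-K},\qquad c_K=\frac{\omega(t_K)-\omega(t_{K+1})}{2\omega(t_1)}.
\]
Then $\sum c_K=1/2$. Since $\omega$ is not Dini,
\begin{equation}\label{diverge}
\sum_KKc_K=\frac1{2\omega(t_1)}\sum_K\omega(t_K)=\infty.
\end{equation}
In the upper half plane define
\[
\Lambda(w)=\sum_{K\ge1}c_K\log(1+F_K(w)),\qquad Z'(w)=e^{\Lambda(w)}.
\]
We have $\re\Lambda\ge0$ and $|\im\Lambda|\le\pi/4$. Hence $1\le|Z'|\le\sqrt2\re Z'$. In particular $Z$ is univalent and $Z^{-1}$ is Lipschitz. As a function of $e^{iw}$, $Z'$ belongs to the Hardy space $H^1$ of the disc. So $Z$ extends continuously to $\R$ and is locally absolutely continuous there. We normalize it by $Z(0)=0$. The function $Z(w)-\sqrt2\,w$ is bounded and periodic. It follows that $Z$ maps the upper half plane onto the region $\Omega_+$ above the graph $\Sigma=Z(\R)$ of a function $g$, where
\[
g'(\re Z(t))=\tan\im\Lambda(t).
\]

The series for $\im\Lambda$ converges uniformly up to $\R$. Thus $g\in C^1$, $|g'|\le1$ and $g(0)=g'(0)=0$. For $h>0$, using $|F_K'|\le t_K^{-1/2}$ and the fact that $\omega(t)/t$ is nonincreasing, we get
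\begin{align*}
|\im\Lambda(t+h)-\im\Lambda(t)|&\le\pi\sum_{t_K\le h}c_K+\sum_{t_K>h}c_K\,h\,t_K^{-1/2}\\
&\le C\omega(h)\Big(1+\sum_Kt_K^{1/2}\Big).
\end{align*}
Since the inverse of $t\mapsto\re Z(t)$ is Lipschitz, $g\in C^{1,\omega}$.

Suppose that a Carleman weight exists for this curve. The functions $f_N=F_N\circ Z^{-1}$ are Lipschitz and holomorphic in $\Omega_+$, with positive real part, and $f_N(z_*)$ is bounded in $N$. By the Schwarz lemma, $d(Z(w))\le2\im w\,|Z'(w)|$. So Lemma~\ref{riesz} gives $d\,|f_N'|\le\eps_*\re f_N$. By Lemma~\ref{test} there is an integer $k$ such that, with $I=[0,2\pi4^{-k}]$,
\begin{equation}\label{bounded}
\sup_N\int_I\zeta_N(t)\,|Z'(t)|\,dt<\infty.
\end{equation}

On the other hand, $|Z'|\ge\re\Lambda$, and every term of $\re\Lambda$ is nonnegative. Therefore
\[
|Z'(t)|\ge\sum_{k<K\le N}c_K\log(1+\zeta_K(t))\qquad\text{for a.e.\ }t.
\]
Let $a=(1-\eps)^k$. For $K\ge k$ we have $\zeta_K(t)\ge a\,\zeta_{K-k}(4^kt)$. Also $\log(1+a\zeta)\ge a\log\zeta$ for $\zeta>0$. By Lemma~\ref{riesz},
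\begin{align*}
\int_I\zeta_N|Z'|\,dt&\ge a^24^{-k}\sum_{k<K\le N}c_K\int_0^{2\pi}\zeta_{N-k}\log\zeta_{K-k}\,dt\\
&\ge c\sum_{k<K\le N}(K-k)\,c_K.
\end{align*}
By \eqref{diverge}, the last sum tends to infinity with $N$. This contradicts \eqref{bounded}. \eproof

\begin{remark}\label{higher}\rm
Let $n\ge3$ and $x=(x_1,x'',x_n)$. Take the interface $x_n=g(x_1)$ with $g$ as above, and extend \eqref{example} by the identity in the variables $x''$. Then there is no Carleman weight with $\phi(0,x'',0)<\phi(0)$ for small $x''\ne0$. The weights of Theorem~\ref{dini}(i) have this property when the interface is such a cylinder.

Indeed, suppose that $\phi$ is such a weight. Fix a small $\rho>0$ and put $\tilde\phi(x_1,x_n)=\max_{|x''|\le\rho}\phi$. Let $\vartheta\in C_0^\infty(|x''|<\rho)$ equal $1$ for $|x''|\le\rho/2$. For $(x_1,x_n)$ near $0$ and large $\tau$, we have $\phi\le\tilde\phi-\delta$ on $\supp\nabla\vartheta$ for some $\delta>0$, and $\int e^{2\tau\phi}\vartheta^2dx''\ge c\tau^{2-n}e^{2\tau\tilde\phi}$. Applying \eqref{weak} to $u(x_1,x_n)\vartheta(x'')$ then shows that $\tilde\phi$ is a Carleman weight in the plane, which is impossible.
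\end{remark}

\end{document}
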